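\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathbb{A}}\newcommand{\FF}{\mathbb{F}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\PP}{\mathbb{P}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\fm}{\mathfrak{m}}
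\newcommand{\sD}{\mathsf{D}}\newcommand{\sE}{\mathsf{E}}\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}\newcommand{\sK}{\mathsf{K}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\St}{\mathrm{St}}
\newcommand{\Bun}{\mathrm{Bun}}\newcommand{\CT}{\mathrm{CT}}\newcommand{\Fl}{\mathrm{Fl}}

\title{Ihara's lemma for definite unitary groups at Eisenstein maximal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The generalized Ihara's lemma of Clozel, Harris, and Taylor fails at some Eisenstein maximal ideals. At an unramified banal place of degree greater than one with regular semisimple Frobenius, we show that every failure has a global cause: each Zelevinsky segment of an irreducible submodule comes from a string $\sigma\oplus\sigma(-1)\oplus\cdots$ in the residual Galois representation. We make no irreducibility, genericity, or large image assumption.
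\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Gamma=\Gamma_1(N)$, and let $p\nmid N$ and $\ell\neq p$ be primes. Ihara's lemma describes the kernel of the degeneracy map
$$H^1(X_\Gamma,\overline\FF_\ell)^{\oplus 2}\to H^1(X_{\Gamma\cap\Gamma_0(p)},\overline\FF_\ell).$$
It is usually quoted as saying that the kernel vanishes at maximal ideals with irreducible Galois representation. But it says more: the Galois representation attached to an eigenclass in the kernel has the form $\chi\oplus\chi(-1)$. The lemma therefore holds at most reducible systems of eigenvalues as well. This paper proves an analogue of this finer statement in any rank.

We work in the setting of \cite{Yang}. Let $\sF=\sF^+\sK$, with $\sF^+$ totally real and $\sK$ imaginary quadratic. Let $\sD$ be a central division algebra of degree $n\geq2$ over $\sF$ with an involution of the second kind, and suppose that the associated unitary similitude group $\sG/\QQ$ is compact modulo center at infinity. Let $p$ be an odd prime that splits in $\sK$, and let $v|p$ be a place of $\sF$ at which $\sD$ splits. Write $F=\sF_v$ and $G=\GL_n(F)$, and let $q$ be the size of the residue field of $F$. The group $G$ is a direct factor of $\sG(\QQ_p)$. Fix a neat factorizable level $K^v$ away from $v$ and a prime $\ell\neq p$. Put $\Lambda=\overline\FF_\ell$ and
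$$\cA=H^0(\sG(\QQ)\backslash\sG(\AAA_f)/K^v,\Lambda).$$
Let $S$ be a finite set of primes containing $p$, $\ell$, and the primes at which $\sF$, $\sG$ or $K^v$ is ramified. The spherical Hecke algebra $\TT^S$ acts on $\cA$. Each maximal ideal $\fm$ with $\cA_\fm\ne0$ has a semisimple Galois representation $\rho_\fm\colon\Gal(\overline\sF/\sF)\to\GL_n(\Lambda)$, normalized as in \cite[Theorem 2.3]{Yang}. One calls $\fm$ \emph{Eisenstein} if $\rho_\fm$ is reducible.

\begin{conj}[{\cite[Conjecture B]{CHT}}]\label{conj}
If $\fm$ is not Eisenstein, then every irreducible $G$-submodule of $\cA_\fm$ is Whittaker-generic.
\end{conj}

Assume from now on that $\cA_\fm^{\GL_n(O_F)}\neq0$, and let $\xi$ be the multiset of eigenvalues of $q^{(1-n)/2}\rho_\fm(\Frob_v)$. Yang \cite[Theorem 1.2]{Yang} obtained the conclusion of Conjecture \ref{conj} under four conditions:
\begin{enumerate}[(i)]
\item $\ell$ is banal at $v$, that is, $\ell\nmid|\GL_n(\FF_q)|$;
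\item $\xi$ has no repeated element;
\item $F/\QQ_p$ is unramified and $F\neq\QQ_p$;
\item $\fm$ is cohomologically generic.
\end{enumerate}
Condition (iv) restricts the Frobenius eigenvalues at an auxiliary prime, so as to force the cohomology of Shimura varieties into the middle degree.

We drop (iv) and put nothing in its place. Non-generic submodules then do occur, and the problem is to say which ones can. Under (i), an irreducible submodule of $\cA_\fm$ is a Zelevinsky representation $Z(\Delta_1,\dots,\Delta_s)$, where the segments $\Delta_j=\{b,qb,\dots,q^{m-1}b\}$ partition $\xi$. It is Whittaker-generic exactly when all segments are singletons. If $a\in\xi$ has multiplicity one, let $\sigma_a$ be the unique irreducible constituent of $\rho_\fm$ on which $\Frob_v$ has the eigenvalue $q^{(n-1)/2}a$.

\begin{thm}\label{thm-intro}
Assume that $\ell$ is banal at $v$ and that $F\neq\QQ_p$. Let $\fm$ be any maximal ideal with $\cA_\fm^{\GL_n(O_F)}\neq0$, and let $V\subseteq\cA_\fm$ be an irreducible $G$-submodule. Suppose that a segment of $V$ contains elements $a$ and $qa$, each of multiplicity one in $\xi$.
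\begin{enumerate}
\item There is an irreducible representation $\sigma$ with $\sigma\oplus\sigma(-1)\subseteq\rho_\fm$.
\item If $F$ has a non-trivial automorphism over $\QQ_p$, for instance if \textup{(iii)} holds, then
$$\sigma_{qa}\simeq\sigma_a(-1).$$
\end{enumerate}
\end{thm}

Applying this to all consecutive pairs in all segments gives the following.

\begin{cor}\label{cor-intro}
Assume \textup{(i)} and \textup{(ii)}, and that $F\neq\QQ_p$.
\begin{enumerate}
\item If $\rho_\fm$ and $\rho_\fm(-1)$ have no common constituent, then every irreducible $G$-submodule of $\cA_\fm$ is Whittaker-generic.
\item Assume \textup{(iii)}. If $\{a,qa,\dots,q^{m-1}a\}$ is a segment of an irreducible $G$-submodule of $\cA_\fm$, then
$$\sigma_a\oplus\sigma_a(-1)\oplus\cdots\oplus\sigma_a(1-m)\subseteq\rho_\fm.$$
\end{enumerate}
\end{cor}

\begin{rmk}
The strings in Corollary \ref{cor-intro} are the mod $\ell$ counterparts of the non-tempered blocks of an Arthur parameter. They cannot be excluded: the constant functions give a single segment of length $n$, and $\rho_\fm=\Lambda\oplus\Lambda(-1)\oplus\cdots\oplus\Lambda(1-n)$.

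The hypothesis of Corollary \ref{cor-intro}(1) follows from (iv) when the auxiliary prime splits in $\sK$, but it cannot be tested on one Frobenius element at a time. For example, it allows $\rho_\fm$ to contain $\chi\oplus(\chi(-1)\otimes\mathrm{ad}^0\tau)$ with $\dim\tau=2$, and then every $\Frob_w$ has two eigenvalues of ratio $q_w$. By banality it also holds whenever $\rho_\fm$ is irreducible. Remark \ref{rmk-Yang} explains how to recover Yang's theorem for any auxiliary prime.
\end{rmk}

\begin{rmk}
Boyer \cite{Boyer1,Boyer2} has proved cases of Conjecture \ref{conj} using Kottwitz--Harris--Taylor Shimura varieties. He treats cyclic residual Frobenius, including the case $q\equiv1\bmod\ell$, and he obtains the weak form of the conjecture at banal places under Taylor--Wiles hypotheses. Those works address non-Eisenstein ideals. The point of Theorem \ref{thm-intro} is the reducible case.
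\end{rmk}

\begin{rmk}
One would like to know that a non-generic submodule at an arbitrary split place $v\nmid\ell$ forces $\sigma\oplus\sigma(-1)\subseteq\rho_\fm$. We do not prove this. The argument needs two embeddings of $F$, and it uses banality and the multiplicity one of $a$ and $qa$. Nor do we obtain the parity condition that Arthur's formalism suggests for a conjugate self-dual string.
\end{rmk}

We now outline the proof. Like Yang, we realize $\cA$ on the basic locus of a Shimura variety $X$ of signature $(1,n-1)\times(n-1,1)$ and dimension $d=2n-2$. The use of uniformization for such questions appears earlier in \cite{Thorne}. Without (iv), the cohomology of $X$ can be non-zero outside degree $d$, and we make use of this cohomology instead of excluding it. There are two steps.

First, from $V$ we construct a class $y$ of degree $d-2$ in an equivariant cohomology group of $X$, and we show that $Ly\neq0$, where $L$ is the Chern class of an automorphic line bundle. The idea that such a Lefschetz operator detects non-generic representations is due to Dat \cite{Dat}.

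Second, we study the partial Frobenius operators at other primes. They commute with $L$ up to a Tate twist, so it suffices to show that the algebra they generate only sees constituents of $\rho_\fm^\vee(1-n)$. In characteristic zero one can combine Eichler--Shimura relations with Kottwitz's theorem, in the spirit of \cite{Nekovar}. To reach characteristic zero we impose ramified characters at many auxiliary primes, as in \cite{Taylor}, and use a finite form of the depth argument of \cite{CG}. This needs a quantitative vanishing result, Lemma \ref{lemma-ann}; for a result of the same kind with a spherical Hecke operator, see \cite{AHTW}.

In \S\ref{sec-rep} we restate the theorem in terms of Jacquet modules. In \S\ref{sec-local} we make the local computations on the stack of vector bundles. In \S\ref{sec-shimura} we construct the class $y$. In \S\ref{sec-proof} we study the partial Frobenius operators and conclude.

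\subsection{Notations and conventions}
Frobenius elements are geometric, and they correspond to uniformizers under class field theory. Thus $\Frob_w$ acts on the Tate twist $(-1)$ by $q_w$. We fix square roots of the residue cardinalities in our coefficient rings. We write $B=TN$ for the upper triangular Borel subgroup and $\epsilon_1,\dots,\epsilon_n$ for the standard cocharacters of $T$. The Iwahori subgroup is $I$, and $I_1\subseteq I$ is its pro-unipotent radical. For a standard parabolic subgroup $P=MU$, the normalized Jacquet functor is $r_M=(-)_U\otimes\delta_P^{-1/2}$. The derived category of smooth representations of $G$ is $D(G)$. Operations on sheaves are derived.

\section{Preparation on Jacquet modules}\label{sec-rep}

Outside \S\ref{sec-local} we assume that $\ell$ is banal at $v$. Then the order of $q$ modulo $\ell$ exceeds $n$. In particular $\ell>n$, and the pro-order of $I$ is prime to $\ell$.

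\subsection{Exponents}
We identify an unramified character $t$ of $T$ with the list of its values $t_c$ on $\epsilon_c(\varpi)$, where $\varpi$ is a uniformizer. The \emph{exponents} of a representation are the characters that occur in its Jacquet module $r_T$. For a segment $\Delta=\{b,\dots,q^{m-1}b\}$, let $Z(\Delta)$ be the character of $\GL_m(F)$ with exponent $(q^{m-1}b,\dots,b)$. Let $\St(\Delta)$ be the twisted Steinberg representation with exponent $(b,\dots,q^{m-1}b)$. It is Whittaker-generic.

Let $V$ be irreducible with $V^I\neq0$. Its exponents are orderings of one multiset, the \emph{support} of $V$. We use the following facts from \cite{Zel}, which hold in banal characteristic by \cite{MS}.
\begin{enumerate}
\item[(R1)] $V=Z(\Delta_1,\dots,\Delta_s)$ is a subquotient of $Z(\Delta_1)\times\cdots\times Z(\Delta_s)$. So each exponent of $V$ is a shuffle of the exponents of the $Z(\Delta_j)$.
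\item[(R2)] $V$ embeds in a product $\St(\Delta'_1)\times\cdots\times\St(\Delta'_{s'})$. The segments may be taken in any order in which the higher of two linked segments comes first.
\item[(R3)] If $t$ is an exponent of $V$ and $t_c/t_{c+1}\neq q^{\pm1}$, then exchanging $t_c$ and $t_{c+1}$ gives an exponent of $V$.
\end{enumerate}

\begin{lemma}\label{lemma-exp}
Suppose that $a$ and $qa$ have multiplicity one in the support of $V$.
\begin{enumerate}
\item Suppose that $a$ and $qa$ lie in the same segment $\Delta_j$. Then for some $i$, with $M=\GL_1^{i-1}\times\GL_2\times\GL_1^{n-i-1}$, the module $r_MV$ contains a character of $M$ whose exponent $t$ has $(t_i,t_{i+1})=(qa,a)$.
\item Suppose that $a$ precedes $qa$ in some exponent of $V$. Then for some $M=\GL_h\times\GL_{n-h-k}\times\GL_k$, the module $r_MV$ has an irreducible subquotient $V_1\boxtimes V_2\boxtimes V_3$ in which $V_1$ and $V_3$ are Whittaker-generic, $a$ is in the support of $V_1$, and $qa$ is in the support of $V_3$. The middle block may be empty.
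\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi^-$ be the maximal string $a,q^{-1}a,q^{-2}a,\dots$ in the support, taken with multiplicities, and let $\xi^+$ be the rest. By banality $qa\in\xi^+$, and $(a,qa)$ is the only pair in $\xi^-\times\xi^+$ with ratio $q^{\pm1}$. By (R3), we may reshuffle the $\xi^-$-part and the $\xi^+$-part of an exponent in any way that keeps the relative order of $a$ and $qa$.

In case (1), $qa$ precedes $a$ in every exponent by (R1). Choose an exponent $t$ in which they are adjacent. The list obtained by exchanging them is not an exponent. So the summand of $r_MV$ with the cuspidal support of $t$ is non-zero and has only characters as constituents.

In case (2), we can put all of $\xi^-$ first. Hence a Jacquet module of $V$ has a constituent $V^-\boxtimes V^+$ with supports $\xi^-$ and $\xi^+$. Apply (R2) to both factors. For $V^-$, the segment containing $a$ may be placed first, since $qa\notin\xi^-$. For $V^+$, the segment containing $qa$ may be placed last, since $a\notin\xi^+$. Frobenius reciprocity gives the claim.
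\end{proof}

\subsection{The main result}\label{subsec-main}
Let $a,qa\in\xi$ have multiplicity one. Fix an ordering $t$ of $\xi$ with $(t_i,t_{i+1})=(qa,a)$, and let $t'$ be obtained by exchanging these two entries. Let $M=\GL_1^{i-1}\times\GL_2\times\GL_1^{n-i-1}$, and let $\eta$ be the character of $M$ with exponent $t$.

\begin{thm}\label{thm-main}
Assume that $F\neq\QQ_p$ and $\Hom_M(\eta,r_M\cA_\fm)\neq0$. Then $\rho_\fm$ and $\rho_\fm(-1)$ have a common constituent. If $F$ has a non-trivial automorphism over $\QQ_p$, then $\sigma_{qa}\simeq\sigma_a(-1)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
By \cite[Proposition 2.9]{Yang}, $V$ has an Iwahori-fixed vector and support $\xi$. Apply Lemma \ref{lemma-exp}(1) and Theorem \ref{thm-main}. A constituent $\sigma$ of $\rho_\fm$ is never isomorphic to $\sigma(-1)$, because no non-empty set of at most $n$ eigenvalues is stable under multiplication by $q$.
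\end{proof}

\section{Hecke operators and constant terms}\label{sec-local}

The results of this section will be used at $v$ and at auxiliary places. So here $E$ is any finite extension of $\QQ_r$ with $r\neq\ell$, $q$ is its residue cardinality, and $G=\GL_n(E)$. The coefficients lie in a torsion $\ZZ_\ell[\sqrt q]$-algebra.

\subsection{The Hecke operators}
Let $\Bun_n$ be the stack of rank $n$ bundles on the Fargues--Fontaine curve of $E$ \cite{FS}. For a complex $\cG$ on $\Bun_n$, let $\cG_1\in D(G)$ be its stalk at the trivial bundle. Consider the stack of pairs $(x,\cE'\subset\cE)$, where $x$ is a divisor of degree one and $\cE/\cE'$ is a line bundle on $x$. It is a $\PP^{n-1}$-bundle over $\Bun_n\times\mathrm{Div}^1$ in two ways. Pulling back and pushing forward, with no shift or twist, defines operators
$$(\bT^+\cG)(\cE')=R\Gamma(\{\cE\supset\cE'\},\cG),\qquad(\bT^-\cG)(\cE)=R\Gamma(\{\cE'\subset\cE\},\cG).$$
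Each carries an action of the Weil group $W_E$ \cite[IX.2]{FS}. For a complex $\cF$ on $\Bun_n$, put
$$H(\cF)=(\bT^+\bT^-\cF)_1\in D(G).$$
We refer to the commuting actions on $\bT^+$ and $\bT^-$ as those of the \emph{first} and the \emph{second} Weil group. Placing the two modifications at distinct geometric points gives
$$H(\cF)=R\Gamma(\Fl,\cF),\qquad\Fl=\PP^{n-1}\times(\PP^{n-1})^\vee.$$
The first factor parametrizes lines and the second hyperplanes.

The first Chern class of $\cE/\cE'$ gives a $W_E$-equivariant map $\bT^+\to\bT^+(1)[2]$. After trivializing the twist we obtain $L\colon H(\cF)\to H(\cF)[2]$. Geometrically, $L$ is the equivariant Chern class of the tautological line bundle on the first factor of $\Fl$. If $\phi_1,\phi_2$ are Frobenius elements of the two Weil groups, then
\begin{equation}\label{eq-L}
\phi_1L=qL\phi_1,\qquad\phi_2L=L\phi_2.
\end{equation}

We also allow the variant in which $\cF$ lives on a product of two stacks $\Bun_n$, for two local fields, with $\bT^+$ acting on the first and $\bT^-$ on the second. Then $G$ is a product of two general linear groups. Everything up to the end of \S\ref{subsec-CT} applies to each factor separately.

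\subsection{Constant terms}\label{subsec-CT}
Let $P=MU$ have blocks of sizes $n_1,\dots,n_s$. Let $\CT_P=\mathfrak q_!\mathfrak p^*$ be the unnormalized constant term attached to $\Bun_n\xleftarrow{\mathfrak p}\Bun_P\xrightarrow{\mathfrak q}\Bun_M$; see \cite{HHS}. It is transitive in $P$. The fiber of $\mathfrak q$ over the trivial bundle is $[*/U]$, and therefore
$$(\CT_P\cG)_1=(\cG_1)_U\otimes\delta_P^{-1}=r_M(\cG_1)\otimes\delta_P^{-1/2}.$$
Let $\bT^\pm_j$ be the Hecke operators of the $j$-th block of $M$. The next lemma is the usual compatibility from the geometric Langlands program. We include the proof because we need to keep track of $L$.

\begin{lemma}\label{lemma-CT}
The complex $\CT_P\bT^\pm\cG$ has a $W_E$-equivariant filtration with graded pieces
$$\bT_j^\pm\CT_P\cG\,(-m_j^\pm)[-2m_j^\pm],\qquad m_j^+=\sum_{j'>j}n_{j'},\quad m_j^-=\sum_{j'<j}n_{j'}.$$
For $\bT^+$, the operator $L$ preserves the filtration and induces the operator $L$ of $\bT_j^+$.
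\end{lemma}
\begin{proof}
By base change, $\CT_P\bT^+\cG$ is the $!$-pushforward of $\cG(\cE)$ from the stack of pairs $(x,\cE'\subset\cE)$ with a flag $\cE'_\bullet$ in $\cE'$. Stratify this stack by the least $j$ such that the line defining $\cE$ lies in $\cE'_j|_x$. On the $j$-th stratum, saturation gives a flag $\cE_\bullet$ in $\cE$. Its graded pieces are those of $\cE'_\bullet$, except that the $j$-th is modified at $x$, with the same quotient $\cE/\cE'$.

Conversely, fix $\cE_\bullet$ and a rank one quotient of $(\cE_j/\cE_{j-1})|_x$. To give $\cE'$ is to extend this quotient map from $\cE_j|_x$ to $\cE|_x$. The extensions form an affine space of dimension $m_j^+$ over $x$, along which $\cG(\cE)$ is constant. This gives the graded piece, and the statement about $L$. The case of $\bT^-$ follows by dualizing the bundles.
\end{proof}

Apply the lemma twice and take the stalk at the trivial bundle. We obtain a filtration of $r_MH(\cF)$ that is stable under $L$ and both Weil groups. Its graded pieces are the complexes $r_MR\Gamma_c(Y,\cF)$, for the $P$-orbits $Y\subseteq\Fl$. The orbits are indexed by pairs $(j,j')$ of blocks, and
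\begin{equation}\label{eq-piece}
r_MR\Gamma_c(Y,\cF)\otimes\delta_P^{-1/2}=(\bT_j^+\bT^-_{j'}\CT_P\cF)_1[-2m_j^+-2m^-_{j'}],
\end{equation}
with the two Weil actions twisted by $(-m_j^+)$ and $(-m_{j'}^-)$. For $P=B$ we write $\Fl_{c,c'}$ for the orbits. The open cell is $\Fl^\circ=\Fl_{n,1}$.

\begin{lemma}\label{lemma-Weil}
In \eqref{eq-piece}, suppose that the block $j$ is a $\GL_1$ in position $c$. Then an element $\gamma$ of the first Weil group acts on $r_MR\Gamma_c(Y,\cF)$ as $|\gamma|^{(1-n)/2}\epsilon_c(\gamma)^{-1}$. If the block $j'$ is a $\GL_1$ in position $c'$, an element $\gamma$ of the second Weil group acts as $|\gamma|^{(1-n)/2}\epsilon_{c'}(\gamma)$.
\end{lemma}
\begin{proof}
For $\GL_1$, the operator $\bT^\pm$ is pullback along tensoring with $\cO(\pm x)$. By Lubin--Tate theory $\gamma$ acts on it as $\gamma^{\mp1}\in E^\times$; see \cite[II.2, IX.6]{FS}. For the first group, the Tate twist contributes $|\gamma|^{c-n}$ and the modulus character contributes $|\gamma|^{(n+1-2c)/2}$. This gives the first formula, and the second is similar. The sign in $\gamma^{\mp1}$ can be checked on the constant sheaf, for which Frobenius must act trivially on the closed cell.
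\end{proof}

The standard basis elements of the Hecke algebra of $I_1$ are invertible over $\ZZ[1/r]$ \cite{Vig}. Hence $V^{I_1}\simeq(V_N)^{T\cap I_1}$ for every smooth representation $V$, and
\begin{equation}\label{eq-Iw}
R\Gamma(I,H(\cF)\otimes\chi)=R\Gamma(T\cap I,r_TH(\cF)\otimes\chi)
\end{equation}
for every character $\chi$ of $I/I_1$. Take $\chi=1$, and filter by one Hecke operator at a time. Lemma \ref{lemma-Weil} gives the Eichler--Shimura relations
\begin{equation}\label{eq-ES}
\prod_{c=1}^n\big(\phi_1-q^{\frac{n-1}2}\epsilon_c(\varpi)^{-1}\big)=0=\prod_{c=1}^n\big(\phi_2-q^{\frac{n-1}2}\epsilon_c(\varpi)\big)\qquad\text{on }H^*(I,H(\cF)).
\end{equation}

\subsection{Whittaker coinvariants}
For the rest of this section the coefficient ring is $\Lambda$.

\begin{lemma}\label{lemma-Whit}
Let $M=\GL_h\times\GL_{n-h-k}\times\GL_k$ with $h,k\geq1$, and let $Y$ be the open $P$-orbit. Let $\psi$ be a non-degenerate character of $N'=N\cap(\GL_h\times\GL_k)$. Then
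$$R\Gamma_c(\Fl^\circ,\cF)_{UN',\psi}\xrightarrow{\ \sim\ }R\Gamma_c(Y,\cF)_{UN',\psi}.$$
\end{lemma}
\begin{proof}
The orbit $Y$ maps to $\PP^{k-1}\times(\PP^{h-1})^\vee$, and $\Fl^\circ$ is the preimage of the product of the open cells. By the proof of Lemma \ref{lemma-CT}, the preimage of a product of cells $C\times C'$ contributes $R\Gamma_c(C\times C',\CT_P\cF)$ to the $U$-coinvariants. We must show that this has no $(N',\psi)$-coinvariants if $C$ or $C'$ is not open. By duality it suffices to treat $C$.

So let $C$ consist of the lines that lie in the span of the basis vectors $\mathbf e_1,\dots,\mathbf e_c$ but not in that of $\mathbf e_1,\dots,\mathbf e_{c-1}$, where $c<k$. For $b\in E^c$, let $u_b\in N'$ send $\mathbf e_{c+1}$ to $\mathbf e_{c+1}+b$ and fix the other basis vectors. The group $U'=\{u_b\}$ acts trivially on $C\times C'$. Taking $(U',\psi)$-coinvariants is a filtered colimit of idempotents, so it commutes with $R\Gamma_c$, and we may check vanishing on stalks.

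Given a geometric point of $C$, let $R\subseteq E^c$ be the smallest $E$-rational subspace containing the corresponding line. The modified bundle is $\cO(1/\dim R)\oplus\cO^{k-\dim R}$, and its first summand contains $R\otimes\cO$. For $b\in R$, the automorphism $u_b$ lies in $1+\Hom(\cO,\cO(1/\dim R))$. This group is part of the identity component of the automorphism group, so it acts trivially on the stalk \cite[V.2]{FS}. But $R\not\subseteq E^{c-1}$, so $\psi(u_b)\neq1$ for some $b\in R$.
\end{proof}

\subsection{A computation in rank two}
Let $M=\GL_1^{i-1}\times\GL_2\times\GL_1^{n-i-1}$, and let $\bT^\pm$ act through the block $\GL_2$. Let $\nu$ be the $T$-bundle with $\cO(-1)$ in position $i$, $\cO(1)$ in position $i+1$, and $\cO$ elsewhere.

\begin{lemma}\label{lemma-rank2}
Let $\cG$ be a complex on $\Bun_M$ and $\theta$ an unramified character of $M$. Assume that
\begin{enumerate}[(a)]
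\item $\cG_1$ is concentrated in degree $0$;
\item $R\Hom_T(\theta,(\CT_{B\cap M}\cG)_\nu)$ is concentrated in degrees $\geq2$.
\end{enumerate}
Then each non-zero $f\in\Hom_M(\theta,\cG_1)$ determines, naturally in $\cG$, a class
$$y\in\Hom_{D(M)}(\theta,(\bT^+\bT^-\cG)_1)$$
with $Ly\neq0$. A pair $(\gamma_1,\gamma_2)$ in the two Weil groups acts on $y$ by $\theta(\epsilon_i(\gamma_1^{-1}\gamma_2))$.
\end{lemma}
\begin{proof}
Regard $\theta$ as a rank one local system on $\Bun_M$, through the determinant. Let $\cU\subseteq\Bun_M$ be the open substack where the line bundles are trivial and the rank two bundle is $\cO^2$ or $\cO(-1)\oplus\cO(1)$. By the Harder--Narasimhan filtration, its closed stratum is the component above $\nu$ of the stack of bundles for the opposite Borel subgroup. Second adjointness \cite[Theorem 1.2.1(3)]{HHS} says that $\mathfrak q_!\mathfrak p^*$ agrees with $\mathfrak q^-_*\mathfrak p^{-!}$, formed for the opposite Borel subgroup; the normalizing twists on the two sides are equal. So the complex in (b) is the cohomology of $\cG\otimes\theta^{-1}$ with supports in the closed stratum. It follows that $f$ extends uniquely to a map $\theta\to\cG$ on $\cU$.

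The functor $(\bT^+\bT^-(-))_1$ only depends on the restriction to $\cU$. Applying it gives
$$\theta\otimes R\Gamma(\PP^1\times\PP^1,\Lambda)\to(\bT^+\bT^-\cG)_1.$$
Let $y$ be the restriction to $H^0(\PP^1\times\PP^1,\Lambda)$. The Weil groups act on $y$ as they do for $\GL_1$, which gives the last assertion.

The stalk $(\bT^+\bT^-\cG)_1$ is computed on the stack of chains $\cE'\subset\cE\supset\cE''$ with $\cE'$ trivial. Restrict to the open substack on which the rank two part of $\cE$ is $\cO(1/2)$. Every subsheaf of colength one in $\cO(1/2)$ is trivial. Hence this substack is the full $\PP^1$-bundle of all $\cE'\subset\cE$ over the stack $\cY$ of such pairs $\cE\supset\cE''$, and $\cE/\cE'$ is its relative $\cO(1)$. The restriction of $y$ comes from the section $f$ of $\cG\otimes\theta^{-1}$ over $\cY$, which is non-zero by (a). By the projective bundle formula, the restriction of $Ly$ is non-zero.
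\end{proof}

\section{Cohomology of Shimura varieties}\label{sec-shimura}

We return to the situation of Theorem \ref{thm-main}. Shrinking $K^v$ at $p$ and $\ell$ only enlarges $\cA_\fm$. We may therefore assume that its components there are pro-$p$ and pro-$\ell$ groups.

\subsection{The auxiliary Shimura variety}
Fix $\overline\QQ\subseteq\CC$ and $\iota_v\colon\overline\QQ\to\overline\QQ_p$. Choose distinct embeddings $\tau_1,\tau_2\colon\sF\to\overline\QQ$ such that both $\iota_v\tau_j$ induce $v$. If $F$ has a non-trivial automorphism, choose them so that the two embeddings of $F$ have the same image.

By \cite[Lemmas 4.1 and 4.2]{Yang}, there is a PEL datum for $\sD$ whose group has the same finite adelic points as $\sG$, with signatures $(1,n-1)$ and $(n-1,1)$ at these two embeddings and $(0,n)$ at the other real places. Let $X_K$ be its Shimura variety over $\overline\QQ$. It is smooth and proper of dimension $d=2n-2$, and has a model over $\sE=\tau_1(\sF)\tau_2(\sF)$. Up to the center, the Hodge cocharacter gives a modification of type $\bT^+$ at one embedding and of type $\bT^-$ at the other. We number them so that $\bT^+$ occurs at $\tau_1$, and we regard $\sF$ as a subfield of $\overline\QQ$ through $\tau_1$.

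An embedding $\iota\colon\overline\QQ\to\overline\QQ_r$ determines places $w_1,w_2$ of $\sF$, through $\iota\tau_1$ and $\iota\tau_2$. We say that $\iota$ has \emph{degree one} if $r\notin S$ is odd and $\sF_{w_1}=\QQ_r$. In that case $r$ splits in $\sK$ and $w_1\neq w_2$. Let $G_\iota=\GL_n(\sF_{w_1})\times\GL_n(\sF_{w_2})$ if $\iota$ has degree one, and $G_\iota=G$ if $\iota=\iota_v$. We use the following known results for these embeddings.

\smallskip\noindent\textbf{(S1) Igusa stacks} \cite{Igusa}. Let $\cM$ be a finite local system attached to a representation of the level group away from $r$. The cohomology of $\cM$ at infinite level at $w_1,w_2$ is isomorphic in $D(G_\iota)$ to $H(\cF)$, for a complex $\cF$ whose pullback to $\Fl$ is $R\pi_{\mathrm{HT}*}\cM$. An element of the Weil group of $\sE$ at $\iota$ acts through its images in the two Weil groups, times an element of the center of $\sG(\QQ_r)$.

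Here $\cF$ is the pushforward of $\cM$ from the Igusa stack, translated by the central part of the Hodge cocharacter. We have used \cite[IX.6]{FS} to rewrite the Hecke operator of a Weil restriction. The statement comes from a $\sG(\AAA_f^r)$-equivariant Cartesian diagram. It is therefore functorial in $\cM$ and in the level away from $r$. For $r\neq p$, we may divide the diagram by $G$, so it also holds $G$-equivariantly at infinite level at $v$.

\smallskip\noindent\textbf{(S2) Basic uniformization} (\cite[Theorem 6.30]{RZ}, \cite{Igusa}; compare \cite[Proposition 4.4]{Yang}). For $\iota=\iota_v$ and $\cM=\Lambda$, the stalk $\cF_1$ is the cohomology of the basic Igusa variety. As a $\TT^S[G]$-module it is a non-zero finite sum of copies of $\cA$, placed in degree $0$.

\smallskip\noindent\textbf{(S3) The Hodge--Tate period map} (\cite[Theorem IV.1.1]{Scholze}, \cite[Theorem 2.1.3]{CS}). The flag variety has a basis of open affinoids whose preimages come from affinoids at finite level. Automorphic vector bundles are, equivariantly, pulled back from the flag variety. In particular there is one $\sG(\AAA_f)$-equivariant line bundle on the tower $(X_K)$ whose Chern class induces $L$ for every $\iota$.

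\smallskip\noindent\textbf{(S4) Characteristic zero.} Fix $\overline\QQ_\ell\simeq\CC$. The $\sG(\AAA_f)$-module $\varinjlim_KH^*(X_K,\overline\QQ_\ell)$ is semisimple. Let $\Pi$ be an irreducible constituent, and let $w\nmid\ell$ range over the places at which $\sD$ splits and whose residue characteristic splits in $\sK$.
\begin{enumerate}[(a)]
\item There is an $n$-dimensional representation $\rho_\Pi$ of $\Gal(\overline\QQ/\sF)$ such that, whenever $\Pi_w$ has an Iwahori-fixed vector, the eigenvalues of $q_w^{(1-n)/2}\rho_\Pi(\Frob_w)$ form the support of $\Pi_w$.
\item If the cuspidal support of some $\Pi_w$ consists of $n$ characters with distinct restrictions to the units, then every $\Pi_w$ is tempered.
\item Put $\varrho_\Pi=\rho_\Pi^\vee(1-n)$. As a representation of $\Gal(\overline\QQ/\sE)$, the $\Pi$-isotypic part has the same irreducible constituents as $\varrho_\Pi^{\tau_1}\otimes\rho_\Pi^{\tau_2}\otimes\chi_\Pi$, for some character $\chi_\Pi$.
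\end{enumerate}
Parts (a) and (b) follow from base change (\cite[VI.2]{HT}, \cite{HL}) and the results of \cite{HT,CH,Caraiani} for $\GL_n$. The hypothesis in (b) excludes a residual base change. Part (c) is \cite[Theorem 1]{Kottwitz}, since different degrees cannot cancel by purity. The placement of the dual in (c) does not depend on a sign convention. For $n=2$ it is immaterial, and for $n\geq3$ the other placement contradicts \eqref{eq-ES} for the representations in general position used below.

\smallskip
Put $H=R\Gamma(X_{K^v},\Lambda)\in D(G)$, with cohomology groups $H^j$. By (S1) for $\iota_v$, it has endomorphisms $\phi_1,\phi_2$ given by Frobenius elements of the two Weil groups. When the two embeddings of $F$ have the same image, we take them to be the images of a single Frobenius element $\Phi_v$ of $\sE$ at $\iota_v$.

For $\iota$ of degree one, choose a Frobenius element $\Frob_\iota\in W_{\QQ_r}\subseteq\Gal(\overline\QQ/\sF)$, and write $r_\iota=r$. Let $\phi_\iota$ denote its action through the first Weil group. We call $\phi_\iota$ a \emph{partial Frobenius}. It commutes with Hecke operators. By (S1), (S3) and \eqref{eq-L}, it is an endomorphism of $H$ in $D(G)$ with
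\begin{equation}\label{eq-Lglobal}
\phi_\iota L=r_\iota L\phi_\iota.
\end{equation}
We do not assume any relation between the operators $\phi_\iota$ for different $\iota$, or between them and $\phi_1,\phi_2$.

\subsection{Vanishing on the open cell}

\begin{lemma}\label{lemma-open}
For $\cF$ as in \textup{(S1)}, the complex $R\Gamma_c(\Fl^\circ,\cF)$ is concentrated in degrees $\geq d$.
\end{lemma}
\begin{proof}
Derived invariants under a compact group preserve the bound, so we may pass to infinite level at $r$. Choose an affinoid neighborhood $W\subseteq\Fl^\circ$ of the $T$-fixed point as in (S3). A suitable element of $T$ expands $W$ to an increasing sequence of open subsets with union $\Fl^\circ$. The preimage of each comes from affinoids $W_K\subseteq X_K$ at finite level. So our complex is a filtered colimit of complexes $R\Gamma_c(W_K,\cM)$. Each $W_K$ is a smooth affinoid of dimension $d$. The bound follows from Poincar\'e duality and Artin vanishing for affinoids \cite[Theorem 7.3]{BM}.
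\end{proof}

\begin{defn}
A simultaneous generalized eigenvector of $\phi_1$ and $\phi_2$ has \emph{label} $(b,b')$ if its eigenvalues are $q^{(n-1)/2}b^{-1}$ and $q^{(n-1)/2}b'$.
\end{defn}

By \eqref{eq-L}, the operator $L$ sends label $(qa,a)$ to label $(a,a)$. For the rest of this section, $\cF$ is the complex in (S2).

\begin{lemma}\label{lemma-low}
For $j<d$, the character $t'$ is not an exponent of the part of $H^j$ with label $(qa,a)$.
\end{lemma}
\begin{proof}
Otherwise $H^j$ has an irreducible subquotient $V$ with label $(qa,a)$ and exponent $t'$. Let $P'=M'U'$ and $V'=V_1\boxtimes V_2\boxtimes V_3$ be given by Lemma \ref{lemma-exp}(2). Then $V'$ occurs with label $(qa,a)$ in $r_{M'}H^j_c(Y,\cF)$ for some $P'$-orbit $Y$. An exponent $t''$ of $V'$ therefore occurs with this label in $r_TH^j_c(\Fl_{c,c'},\cF)$, for some cell $\Fl_{c,c'}\subseteq Y$.

By Lemma \ref{lemma-Weil}, $t''_c=qa$ and $t''_{c'}=a$. These two elements have multiplicity one, so $c$ lies in the last block and $c'$ in the first. Thus $Y$ is the open orbit. Since $V_1$ and $V_3$ are Whittaker-generic, Lemma \ref{lemma-Whit} gives $H^j_c(\Fl^\circ,\cF)\neq0$. This contradicts Lemma \ref{lemma-open}.
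\end{proof}

\subsection{A class not killed by the Lefschetz operator}
Let $P$ be the standard parabolic subgroup with the Levi factor $M$ of \S\ref{subsec-main}. Put
$$Y^j=\Ext^j_M(\eta,r_MH)_\fm.$$

\begin{prop}\label{prop-class}
If $\Hom_M(\eta,r_M\cA_\fm)\neq0$, then there is a class $y\in Y^{d-2}$ with label $(qa,a)$ such that $Ly\neq0$ in $Y^d$.
\end{prop}
\begin{proof}
We apply Lemma \ref{lemma-rank2} to $\cG=\CT_P\cF$ and $\theta=\eta\delta_P^{-1/2}$. By (S2), condition (a) holds, and there is a non-zero map $f\colon\theta\to\cG_1$ killed by $\fm$.

We check (b). We have $\theta\delta_B^{1/2}=t'$ on $T$. For the cell $\Fl_{i+1,i}$, the shift in \eqref{eq-piece} is $-2(n-2)=2-d$. Hence
$$R\Hom_T(\theta,(\CT_{B\cap M}\cG)_\nu)[2-d]=R\Hom_T(t',r_TR\Gamma_c(\Fl_{i+1,i},\cF)).$$
By Lemma \ref{lemma-Weil}, the cell $\Fl_{c,c'}$ contributes to $R\Hom_T(t',r_TH)$ with label $(t'_c,t'_{c'})$. So the right side is the part of $R\Hom_T(t',r_TH)$ with label $(qa,a)$. By Lemma \ref{lemma-low} it lies in degrees $\geq d$. This is (b).

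Let $Y_0$ be the $P$-orbit for which both indices are the block $\GL_2$. Its shift in \eqref{eq-piece} is again $2-d$. Lemma \ref{lemma-rank2} now gives a class
$$y\in\Ext^{d-2}_M(\eta,r_MR\Gamma_c(Y_0,\cF))$$
that is killed by $\fm$ and has $Ly\neq0$. We have $\theta(\epsilon_i(\varpi))=q^{(n+1)/2-i}a$. Taking the Tate twists into account, $\phi_1$ and $\phi_2$ act on $y$ by
$$q^{n-i-1}\theta(\epsilon_i(\varpi))^{-1}=q^{\frac{n-1}2}(qa)^{-1}\qquad\text{and}\qquad q^{i-1}\theta(\epsilon_i(\varpi))=q^{\frac{n-1}2}a.$$
So $y$ has label $(qa,a)$, and $Ly$ has label $(a,a)$.

For any other $P$-orbit, one of the two indices is a block $\GL_1$ in a position $c\neq i,i+1$. By Lemma \ref{lemma-Weil}, every label in its contribution to $\Ext^*_M(\eta,r_MH)$ has an entry $t_c\notin\{a,qa\}$. Hence the parts of $\Ext^*_M(\eta,r_MH)$ with labels $(qa,a)$ and $(a,a)$ are those of the graded piece for $Y_0$. This identification commutes with $L$, by Lemma \ref{lemma-CT}.
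\end{proof}

\begin{rmk}\label{rmk-Yang}
The proposition implies that $H^j(X_{K^vI},\Lambda)_\fm\neq0$ for some $j\leq d-2$. For cohomologically generic $\fm$ this contradicts the vanishing theorem of \cite{YZ}, as used in \cite[\S4.3]{Yang}. We thus recover \cite[Theorem 1.2]{Yang} for odd $p$.
\end{rmk}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Let $\FF\supseteq\FF_{\ell^2}$ be a finite field over which $\fm$, $t$ and all constituents of $\rho_\fm$ are defined. We now use $\FF$ in place of $\Lambda$, and put $\cO=W(\FF)$. For an endomorphism $u$ of a finitely generated $\cO$-module, let $u^\infty=\lim_mu^{m!}$. This is the projector onto the part where $u$ is invertible.

Let $J$ be a finite set of embeddings of degree one, with distinct residue characteristics. We consider levels $K'\subseteq K^vI$ that are unchanged at $p$ and at the primes $r_\iota$ for $\iota\in J$, and local systems $\cM$ that come from the remaining primes. The groups $H^*(X_{K'},\cM)$ carry the operators $\phi_\iota$ for $\iota\in J$, the operators $\phi_1,\phi_2$, and an action of the torus $T\subseteq G$ through \eqref{eq-Iw}. A \emph{natural operator} is one built from these by $\cO$-linear combinations, products, and $u\mapsto u^\infty$. Natural operators commute with maps of local systems, with connecting homomorphisms, and with pullback in $K'$.

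For example, the projector $e$ onto the label $(qa,a)$ lifts to a natural operator. So do the projectors $e_t$ and $e_{t'}$ onto the generalized eigenspaces of $T$ for $t$ and $t'$. All three are products of operators $1-(u-\lambda)^\infty$ with $\lambda\in\cO$.

\subsection{Auxiliary primes}
Put $g=2d+1$, $\kappa_0=2n^5$ and $\kappa=g\kappa_0$. Let $\zeta$ be a root of unity of $\ell$-power order with $[\QQ_\ell(\zeta):\QQ_\ell]>\kappa$. Choose distinct primes $r_1,\dots,r_g$, outside $S$ and different from the $r_\iota$, that split completely in $\sF(\zeta)$. For each $r_k$ choose an embedding of degree one, giving two places $w_1,w_2$. Let $K_0\subseteq K^vI$ be obtained by imposing Iwahori level at these $2g$ places. Its index is prime to $\ell$, because $r_k\equiv1\bmod\ell$ and $\ell>n$. At such levels we localize at the restriction of $\fm$ to the Hecke operators away from the $r_k$.

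Choose surjections $\omega_k\colon\FF_{r_k}^\times\to\langle\zeta\rangle$. On each of the two Iwahori subgroups above $r_k$, take the character
$$\mathrm{diag}(x_1,\dots,x_n)\mapsto\prod_c\omega_k(x_c)^c,$$
and let $\chi_k$ be the product of the two. Let $A=\cO[\zeta]^{\otimes g}$, with the tensor product over $\cO$. Write $\zeta_k$ for $\zeta$ in the $k$-th factor, and $z_k=\zeta_k-1$. Letting $\chi_k$ take values in the $k$-th factor, we regard every finitely generated $A$-module as a local system on $X_{K_0}$.

\begin{lemma}\label{lemma-ann}
For every finite $A$-module $\cM$, every $k$, and every $j\neq d$, the element $z_k^{\kappa_0}$ kills $H^j(X_{K_0},\cM)$.
\end{lemma}
\begin{proof}
The dual of $\cM$ is a local system of the same kind, after replacing $\zeta$ by $\zeta^{-1}$. By Poincar\'e duality we may therefore assume that $j<d$.

Apply (S1) at $r_k$, and then \eqref{eq-Iw} with $\chi=\chi_k$. This filters $R\Gamma(X_{K_0},\cM)$ by the $n^2$ cells $\Fl_{c,c'}$. By Lemma \ref{lemma-Weil}, there are inertia elements $\gamma_1,\gamma_2$ of the two Weil groups that act on the piece $(c,c')$ by $\zeta_k^c$ and $\zeta_k^{c'}$. By Lemma \ref{lemma-open}, the piece $(n,1)$ lies in degrees $\geq d$. Put
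$$Q_c(x)=\prod_{1\leq b\leq n,\ b\neq c}(x-\zeta_k^b).$$
The operator $Q_n(\gamma_1)Q_1(\gamma_2)$ kills the cohomology of all the other pieces. So its $n^2$-th power kills $H^j(X_{K_0},\cM)$.

The basis elements of the Hecke algebra of $I_1$ attached to permutations are invertible and commute with both Weil groups. They identify the cohomology for $\chi_k$ with that for any Weyl conjugate of $\chi_k$. Repeating the argument for these conjugates, we find that $(Q_c(\gamma_1)Q_{c'}(\gamma_2))^{n^2}$ kills $H^j(X_{K_0},\cM)$ for all $c,c'$.

Since $\ell>n$, the value $Q_c(\zeta_k^c)$ is a unit times $z_k^{n-1}$. By Lagrange interpolation, $z_k^{n-1}$ is an $A$-linear combination of the polynomials $Q_c$. Hence $z_k^{2n-2}$ acts as a combination of $n^2$ commuting operators whose $n^2$-th powers vanish, and $z_k^{(2n-2)n^4}$ acts as zero.
\end{proof}

\begin{lemma}\label{lemma-Euler}
Let $u$ be a natural operator that is not nilpotent on $H^*(X_{K^vI},\FF)_\fm$. Put $h^j(\cM)=u^\infty H^j(X_{K_0},\cM)_\fm$. Then $\sum_j(-1)^j\dim h^j(\FF)\neq0$.
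\end{lemma}
\begin{proof}
The functors $h^j$ take short exact sequences to long exact sequences, and vanish outside $0\leq j\leq2d$. We have $h^*(\FF)\neq0$, because $K_0$ has index prime to $\ell$. Suppose that the Euler characteristic is zero.

We first show that $z_k^\kappa$ kills $h^*(\cM)$ for every finitely generated $\cM$. By Lemma \ref{lemma-ann}, $h^j(A)$ is killed by $z_k^{\kappa_0}$ for $j\neq d$, and so is finite. The module $A/\ell$ is an iterated extension of copies of $\FF$, so $h^*(A)[1/\ell]$ has Euler characteristic zero. Hence $h^d(A)$ is finite too. It is then a quotient of $h^{d-1}(A/\ell^m)$ for large $m$, and is also killed by $z_k^{\kappa_0}$. Now write $\cM$ as a quotient of a free module and use descending induction on $j$. This shows that $z_k^{(2d+1-j)\kappa_0}$ kills $h^j(\cM)$.

Let $B_m=\FF[z]/(z^m)$. For $m\leq\kappa+1$ this is a quotient of $\cO[\zeta]$. Let $\pi\colon B_{\kappa+1}\to B_1$ be the reduction map, and consider the exact sequence
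\begin{equation}\label{eq-B}
0\to B_1\xrightarrow{z^\kappa}B_{\kappa+1}\to B_\kappa\to0.
\end{equation}
We claim that for $0\leq k\leq g$ the map
$$\pi^{\otimes k}\colon h^j(B_{\kappa+1}^{\otimes k}\otimes_\FF\cM)\to h^j(B_1^{\otimes k}\otimes_\FF\cM)$$
is zero for $j<k$. Here $\cM$ is any finite module, killed by $\ell$, over the last $g-k$ factors of $A$.

The claim is clear for $k=0$. For the inductive step, take a class $x$ in the source and apply $\pi$ in the $k$-th factor only. The composite of $\pi$ with the first map of \eqref{eq-B} is $z_k^\kappa$, which kills $x$. So the image of $x$ is the boundary, for \eqref{eq-B}, of a class
$$x'\in h^{j-1}(B_{\kappa+1}^{\otimes(k-1)}\otimes B_\kappa\otimes\cM).$$
By induction, applying $\pi$ in the first $k-1$ factors kills $x'$. It therefore kills the boundary of $x'$. This proves the claim.

For $k=g$, the claim says that $h^j(B_{\kappa+1}^{\otimes g})\to h^j(\FF)$ is zero for all $j$. Take $j$ maximal with $h^j(\FF)\neq0$. Then $h^{j+1}$ vanishes on all finite modules, so the same map is surjective. This is a contradiction.
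\end{proof}

\subsection{Lifting to characteristic zero}
Let $\Sigma$ consist of $v$ and the places $w_1,w_2$ attached to the elements of $J$. A tempered representation with an Iwahori-fixed vector is a product of representations $\St(\Delta)$, where each $\Delta$ has the form $\{q_w^{(1-m)/2}x_\Delta,\dots,q_w^{(m-1)/2}x_\Delta\}$ with $|x_\Delta|=1$.

\begin{defn}
A representation $\Pi$ as in (S4), with $\Pi^{K'}\neq0$, is in \emph{general position} if it is tempered at $\Sigma$ and the following holds. The numbers $x_\Delta$, for all segments at all places of $\Sigma$, satisfy no non-trivial multiplicative relation with exponents of absolute value at most $2n^2[\sF:\QQ]$.
\end{defn}

\begin{prop}\label{prop-lift}
Let $u$ be a natural operator that is not nilpotent on $H^*(X_{K^vI},\FF)_\fm$. Then there are a level $K'$ and a representation $\Pi$ in general position, with $\overline\rho_\Pi^{\mathrm{ss}}\simeq\rho_\fm$, such that $u$ has a unit eigenvalue on the $\Pi$-isotypic part of $H^*(X_{K'},\overline\QQ_\ell)$.
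\end{prop}
\begin{proof}
Let $K_m\subseteq K_0$ be normal subgroups obtained by shrinking the component at $\ell$ to the identity. Let $\chi=\prod_k\chi_k$, now with values in a single copy of $\cO[\zeta]$. By Lemma \ref{lemma-ann} at level $K_m$, the cohomology $W_m=H^*(X_{K_m},\overline\QQ_\ell(\chi))$ lies in degree $d$. Its dimension is therefore a fixed multiple of $[K_0:K_m]$.

Push the local system $\cO[\zeta](\chi)$ forward from $X_{K_m}$ to $X_{K_0}$. Since $K_0/K_m$ is an $\ell$-group, the reduction modulo $\zeta-1$ is an iterated extension of $[K_0:K_m]$ copies of $\FF$. By Lemma \ref{lemma-Euler}, $u^\infty(W_m)_\fm$ has dimension at least $[K_0:K_m]$. It thus suffices to show that the representations not in general position make up a proportion of $W_m$ that tends to zero.

This is a standard limit multiplicity argument. Let $x\in\prod_{w\in\Sigma}\GL_n(\sF_w)$ lie outside $K_0$. A fixed point of the Hecke correspondence of $x$ on $X_{K_m}(\CC)$ gives a rational element $\gamma$ that is elliptic at infinity and is conjugate, over the finite adeles, to an element of $xK_m$. Its similitude factor is $\pm1$. The coefficients of its reduced characteristic polynomial are bounded and have bounded denominators, so only finitely many polynomials occur. They tend $\ell$-adically to the characteristic polynomial of the identity as $m\to\infty$. So $\gamma=1$ for large $m$, which is impossible as $x\notin K_0$.

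By the Lefschetz formula, for each $f$ in the Hecke algebra at $\Sigma$, the normalized trace of $f$ on $W_m$ equals $f(1)$ for large $m$. By (S4)(b), every $\Pi$ that occurs in $W_m$ is tempered at $\Sigma$. The tempered representations of the given level form a compact space, on which the center of the Hecke algebra separates points. By the Stone--Weierstrass theorem, the spectral measures of the $W_m$ converge weakly to the Plancherel measure, weighted by the dimension of the fixed vectors. This measure is absolutely continuous in the variables $x_\Delta$. The complement of general position is a closed set of measure zero, and the claim follows.
\end{proof}

\subsection{The partial Frobenius operators}
Put $\varrho=\rho_\fm^\vee(1-n)$, and let $\varsigma=\sigma_{qa}^\vee(1-n)$ be its constituent attached to $qa$. For $s=\sum_{\iota\in J}c_\iota\phi_\iota$ with $c_\iota\in\cO$, and a representation $\vartheta$ of $\Gal(\overline\QQ/\sF)$, write $\vartheta(s)=\sum_\iota c_\iota\vartheta(\Frob_\iota)$.

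\begin{prop}\label{prop-partial}
\leavevmode
\begin{enumerate}
\item If $\varrho(s)$ is the reduction of a scalar $\lambda\in\cO$, then $s-\lambda$ is nilpotent on $H^*(X_{K^vI},\FF)_\fm$.
\item Suppose that the two embeddings of $F$ have the same image and that $\varsigma(s)=0$. Then $s^\infty e\,e_t$ is nilpotent on $H^*(X_{K^vI},\FF)_\fm$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Pi$ be in general position with $\overline\rho_\Pi^{\mathrm{ss}}\simeq\rho_\fm$, and let $W$ be the $\Pi$-isotypic part of $H^*(X_{K'},\overline\QQ_\ell)$. By Proposition \ref{prop-lift}, it suffices to show that the operator in question has no unit eigenvalue on $W$. Put $W'=\varrho_\Pi^{\tau_1}\otimes\rho_\Pi^{\tau_2}\otimes\chi_\Pi$. By (S4)(c), an element of the group algebra of $\Gal(\overline\QQ/\sE)$ has the same set of eigenvalues on $W$ and on $W'$.

(1) Fix $\iota\in J$. Let $m=[\sF_{w_2}:\QQ_{r_\iota}]$ and $\Phi=\Frob_\iota^m\in\Gal(\overline\QQ/\sE)$. By (S1), $\Phi$ acts on $W$ as $z\phi_\iota^m\phi'$. Here $z$ is a scalar, and $\phi'$ is a Frobenius element of the second Weil group at $\iota$. Let $\alpha_c$ and $\beta_{c'}$ be the eigenvalues of $\varrho_\Pi(\Frob_{w_1})$ and $\rho_\Pi(\Frob_{w_2})$. The relations \eqref{eq-ES} pass to $\ell$-adic coefficients, and then to the summand of hyperspecial level. Their coefficients are central in the Iwahori--Hecke algebra. By (S4)(a) they become
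$$\prod_c(\phi_\iota-\alpha_c)=0=\prod_{c'}(\phi'-\beta_{c'})\qquad\text{on }W.$$

Let $\Xi=\{\alpha_c^m\beta_{c'}\}$. The set of eigenvalues of $\Phi$ on $W$ is contained in $z\Xi$, and it equals $\chi_\Pi(\Phi)\Xi$. So multiplication by $\chi_\Pi(\Phi)/z$ preserves $\Xi$. This number is then a root of unity of order at most $n^2$, and also a ratio of two elements of $\Xi$. By general position it equals $1$, and the $n^2$ products $\alpha_c^m\beta_{c'}$ are distinct.

It follows that $\phi_\iota$ acts as the scalar $\alpha_c$ on the generalized eigenspace of $\Phi$ for $z\alpha_c^m\beta_{c'}$. So $\phi_\iota$ acts on $W$ as a polynomial in $\Phi$, and the same polynomial acts on $W'$ as $\varrho_\Pi(\Frob_\iota)\otimes1$. Hence the eigenvalues of $s$ on $W$ are those of $\varrho_\Pi(s)$. They are all congruent to $\lambda$.

(2) The projector $e_t$ commutes with the other operators, and we may assume that $e_tW\neq0$. Then $\Pi_v$ has an exponent lifting $t$. Let $\tilde a$ and $\tilde b$ be the unique elements of its support that lift $a$ and $qa$. In this exponent $\tilde b$ precedes $\tilde a$.

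The exponents of the tempered representation $\Pi_v$ are shuffles of those of its factors $\St(\Delta)$. If $\tilde a$ and $\tilde b$ were in the same $\Delta$, then $\tilde b=q\tilde a$ by banality, and $\tilde a$ would precede $\tilde b$. So they lie in different segments. By multiplicity one, $\tilde a$ is the top of its segment and $\tilde b$ is the bottom of its segment. Now suppose that $x'/x=\tilde a/\tilde b$, for $x,x'$ in the support. By general position, $x'$ and $x$ lie in the segments of $\tilde a$ and $\tilde b$ respectively. Comparing complex absolute values gives $(x,x')=(\tilde b,\tilde a)$.

On $W$ we have $\Phi_v=z\phi_1\phi_2$ for a scalar $z$. Let $\Xi$ now be the set of numbers $q^{n-1}x'/x$. By general position, no ratio of two elements of $\Xi$ is a non-trivial root of unity of order at most $n^2$. So $z=\chi_\Pi(\Phi_v)$, as in (1). By \eqref{eq-ES} and the previous paragraph, $e$ acts on $W$ as the generalized eigenprojector of $\Phi_v$ for $zq^{n-1}\tilde a/\tilde b$. This is a polynomial in $\Phi_v$. On $W'$ it acts as $\mathrm{pr}_{\tilde b}\otimes\mathrm{pr}_{\tilde a}$, the tensor product of the corresponding Frobenius eigenprojectors on $\varrho_\Pi$ and $\rho_\Pi$.

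Together with the description of $\phi_\iota$ in (1), this shows that the non-zero eigenvalues of $s^\infty e$ on $W$ are eigenvalues of $\varrho_\Pi(s)^\infty\mathrm{pr}_{\tilde b}$. Both factors lie in the image of the integral group algebra. In the semisimple reduction $\varrho$, the second factor has image inside $\varsigma$, where the first vanishes. So no eigenvalue is a unit.
\end{proof}

\subsection{Conclusion of the proof}
We first transfer Proposition \ref{prop-partial} to the groups $Y^j$. There is a spectral sequence
$$\Ext^m_M(\eta,r_MH^j_\fm)\Rightarrow Y^{m+j},$$
compatible with the endomorphisms $\phi_\iota,\phi_1,\phi_2$ of $H$. Only the summand of $r_MH^j_\fm$ with exponents $t$ and $t'$ contributes. It has finite length, so the groups $Y^j$ are finite. The Jacquet functor to $T$ is exact and faithful on this summand, and sends it to
$$(e_t+e_{t'})H^j(X_{K^vI},\FF)_\fm.$$
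Therefore, if a polynomial in $\phi_\iota,\phi_1,\phi_2$ is nilpotent on these spaces for all $j\leq j_0$, it is nilpotent on $Y^{j_0}$. On the finitely many finite groups involved, $e$ and the projectors $s^\infty$ are given by such polynomials.

Suppose that one of the two assertions of Theorem \ref{thm-main} fails. If the first fails, put $\vartheta=\varrho$. If the second fails, put $\vartheta=\varsigma$. In both cases $\vartheta(-1)$ and $\varrho$ have no common constituent. In the second case, this is because $\sigma_{qa}(1)$ carries the eigenvalue $a$, so that it can occur in $\rho_\fm$ only as $\sigma_a$.

Let $\Gamma$ be a finite quotient of $\Gal(\overline\QQ/\sF)$ through which $\varrho$ and the mod $\ell$ cyclotomic character factor. By the Chebotarev density theorem, we can choose $J$ so that the elements $\Frob_\iota$ cover $\Gamma$. By the Jacobson density theorem, there is then an $s=\sum_\iota c_\iota\phi_\iota$ that acts as $1$ on $\varrho$ and as $0$ on $\vartheta(-1)$. Put $s'=\sum_\iota c_\iota r_\iota\phi_\iota$. Then $\vartheta(s')=0$, and \eqref{eq-Lglobal} gives
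$$sL=Ls'.$$
By Proposition \ref{prop-partial}(1), $s$ is invertible on $Y^d$. Consider the quotient
$$\overline Y=Y^{d-2}/\ker L.$$
The kernel of $L$ is stable under $s'$, and under $\phi_1,\phi_2$ by \eqref{eq-L}. The relation $sL=Ls'$ shows that $s'$ is invertible on $\overline Y$. By Proposition \ref{prop-class}, $e\overline Y\neq0$. So $(s')^\infty e$ acts on $\overline Y$ as a non-zero idempotent. In particular, neither $s'$ nor $(s')^\infty e$ is nilpotent on $Y^{d-2}$.

In the first case $\varrho(s')=0$. Then $s'$ is nilpotent on $Y^{d-2}$ by Proposition \ref{prop-partial}(1), which is a contradiction.

In the second case $\varsigma(s')=0$. By Proposition \ref{prop-partial}(2), $(s')^\infty e$ is nilpotent on $e_tH^j(X_{K^vI},\FF)_\fm$ for every $j$. By Lemma \ref{lemma-low}, $e$ vanishes on $e_{t'}H^j(X_{K^vI},\FF)_\fm$ for $j<d$. So $(s')^\infty e$ is nilpotent on $Y^{d-2}$, which is again a contradiction. This proves Theorem \ref{thm-main}.\qed

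\end{document}
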